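\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Iterative Markovian fitting at every time horizon]{Exponential convergence of iterative Markovian fitting at every time horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iterative Markovian fitting computes a Schr\"odinger bridge by repeatedly replacing a non-Markov process with a Markov process that has the same marginals. For diffusions, the available exponential rates require a long time horizon. We show that each step contracts relative entropy at every horizon, by a dimension-free factor, if one marginal is bounded and the other is either bounded or strongly log-concave. In the log-concave case, which covers a Gaussian prior and arbitrary bounded data, the number of steps is polynomial in the inverse horizon. In the bounded case it is exponential, and an example shows that this cannot be avoided. We also prove the projected logarithmic Sobolev inequality of Conforti, Lacker, and Pal for quadratic cost and strongly log-concave marginals at every level of regularization.
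\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Schr\"odinger bridge is the law on path space that has two prescribed end marginals and is closest to Brownian motion in relative entropy. It dates from the 1930s, see the survey~\cite{Leonard}, and is now a standard tool in computational optimal transport and generative modeling. The time horizon $T$ acts as a regularization parameter, and optimal transport is recovered as $T\to0$. The classic way to compute the bridge is Sinkhorn's algorithm. For bounded marginals it converges exponentially at every horizon~\cite{CGP}, and under log-concavity assumptions its rate depends polynomially on $T$~\cite{CDV,CCGT}.

Iterative Markovian fitting was proposed in~\cite{Peluchetti,Shi} as an alternative whose iterates always have the correct marginals. One joins the two ends of a coupling by Brownian bridges, replaces the resulting non-Markov process by a Markov diffusion with the same one-dimensional marginals, and takes the ends of that diffusion as the new coupling. Both papers prove convergence, but give no rate. The theory of Sinkhorn's algorithm does not transfer, because the iterates are not described by a pair of potentials.

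Two quantitative results are closest to ours. Sokolov and Korotin~\cite{SK} obtain an exponential rate in discrete time on a finite state space. Gentiloni Silveri, Conforti, and Durmus~\cite{GCD} treat diffusions with strongly or weakly log-concave marginals, provided that the horizon is sufficiently long. This leaves out short horizons, at which the bridge approximates optimal transport, as well as singular marginals in $\R^d$ such as empirical distributions. The same barrier appears for the projected Langevin dynamics of Conforti, Lacker, and Pal~\cite{CLP}, whose exponential convergence rests on a logarithmic Sobolev inequality proved there for sufficiently large regularization. To our knowledge, it has remained open whether either restriction can be removed.

This paper proves exponential convergence of iterative Markovian fitting for every $T>0$ and every initial coupling of finite entropy. If the marginals are supported in balls of radii $r$ and $R$, each step multiplies the relative entropy to the solution by at most
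\[
1-c\,e^{-CrR/T}.
\]
If one marginal is instead $\alpha$-strongly log-concave, the factor is at most
\[
1-c\Big(1+\frac{R^2}{\alpha T^2}\Big)^{-3}.
\]
The constants are universal, and no regularity is required of the bounded marginals. The exponential dependence on $1/T$ in the first bound is necessary. On the way to the second, we establish the inequality of~\cite{CLP} for quadratic cost and strongly log-concave marginals at every level of regularization, with a constant that is attained for isotropic Gaussians.

The fitting step has an analogue in multi-state life insurance. Bathke and Furrer~\cite{BF} keep a path-dependent factor as a weight in both occupation probabilities and transition counts. They show that the ratio of these scaled quantities drives a closed forward equation, whether or not the process is Markov. A fitting step is the diffusion version of this construction, with a likelihood ratio as the weight. We measure what the step gains by how far the weight is from factorizing at one intermediate time. There are then two new ingredients. The first is the logarithmic Sobolev inequality. The second is a spectral construction that turns an almost factorizing weight into a measure with small projected Fisher information.

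Section~\ref{sec:pre} sets up the problem, and Section~\ref{sec:scaled} describes a fitting step through scaled quantities. Section~\ref{sec:entropy} contains a representation of the entropy and the logarithmic Sobolev inequality. The convergence theorems are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:example} contrasts them by means of an example, and Section~\ref{sec:extension} treats two unbounded marginals.

\section{Preliminaries}\label{sec:pre}

Let $\mu$ and $\nu$ be probability measures on $\R^d$ with finite second moments, and let $\Pi(\mu,\nu)$ be the set of their couplings. We write $\KL$ for relative entropy, $\gamma_t$ for the centered Gaussian density with covariance $t\,\Id$, and
\[
\dH(\lambda,\sigma)^2=\int\big(\sqrt{\dd\lambda}-\sqrt{\dd\sigma}\big)^2
\]
for the squared Hellinger distance. Recall that $\dH^2\le\KL$ and that the total variation norm of $\lambda-\sigma$ is at most $2\dH(\lambda,\sigma)$.

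The Schr\"odinger coupling $\pi^*$ is the unique minimizer over $\Pi(\mu,\nu)$ of
\[
F(\pi)=\KL(\pi\,|\,\mu\otimes\nu)-\frac1T\int x\cdot y\,\pi(\dd x,\dd y).
\]
Given $\pi\in\Pi(\mu,\nu)$, let $\PP^\pi$ be the law of the process $(X_t)_{t\le T}$ obtained by drawing $(X_0,X_T)$ from $\pi$ and joining the two points by a Brownian bridge. Its Markovian projection $\MM^\pi$ is the law of
\begin{equation}\label{eq:sde}
\dd X_t=b_t(X_t)\,\dd t+\dd B_t,\quad X_0\sim\mu,\qquad
b_t(z)=\E^\pi\Big[\frac{X_T-X_t}{T-t}\,\Big|\,X_t=z\Big],
\end{equation}
see Proposition~\ref{prop:step}. We denote the law of $(X_0,X_T)$ under $\MM^\pi$ by $\pi^+$. Iterative Markovian fitting is the recursion $\pi_{n+1}=\pi_n^+$, and its error is
\[
\cE(\pi)=\KL(\pi\,|\,\pi^*)=\KL(\PP^\pi\,|\,\PP^{\pi^*}).
\]
We always assume $\cE(\pi_0)<\infty$, which holds for $\pi_0=\mu\otimes\nu$.

A probability measure is $\alpha$-strongly log-concave, $\alpha>0$, if it has a density $e^{-U}$ such that $U-\alpha|\cdot|^2/2$ is convex and lower semicontinuous, possibly taking the value $+\infty$. Passing to the process $X_{tT}/\sqrt T$ reduces the horizon to one, divides radii by $\sqrt T$, and multiplies $\alpha$ by $T$. \emph{We therefore take $T=1$ unless $T$ is displayed}, and we write $X=X_0$ and $Y=X_1$.

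By~\cite[Theorem~4.2]{Nutz}, there are $\varphi\in L^1(\mu)$ and $\psi\in L^1(\nu)$ such that
\begin{equation}\label{eq:potentials}
\varrho(x,y):=\frac{\dd\pi^*}{\dd(\mu\otimes\nu)}(x,y)=e^{x\cdot y-\varphi(x)-\psi(y)}.
\end{equation}
Consequently, $\cE(\pi)=F(\pi)-F(\pi^*)$. We use the convex versions
\[
\varphi(x)=\log\int e^{x\cdot y-\psi(y)}\nu(\dd y),\qquad
\psi(y)=\log\int e^{x\cdot y-\varphi(x)}\mu(\dd x).
\]

We need three known facts about an $\alpha$-strongly log-concave measure $\sigma$. Sobolev spaces refer to the interior of its support.
\begin{itemize}
\item[(a)] The covariance of $\sigma$ is at most $\Id/\alpha$. For a probability measure $\lambda=f\sigma$ it holds that $\frac\alpha2W_2(\lambda,\sigma)^2\le\KL(\lambda|\sigma)$, and if $\sqrt f\in H^1_{\mathrm{loc}}$, then $\KL(\lambda|\sigma)\le\frac1{2\alpha}\int|\nabla\log f|^2\dd\lambda$. See~\cite{BGL,OV}.
\item[(b)] For every probability measure $\lambda$ and $t>0$,
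\[
\KL(\lambda*\gamma_t\,|\,\sigma*\gamma_t)\le\frac{\KL(\lambda\,|\,\sigma)}{1+\alpha t}.
\]
This is the forward step in the proof of~\cite[Theorem~3]{CCSW}.
\item[(c)] Let $\lambda=f\sigma$ with $\sqrt f\in H^1_{\mathrm{loc}}$ and $\int|\nabla\log f|^2\dd\lambda<\infty$. Let $\lambda'$ have finite second moment, and let $(V,V')$ be the $W_2$-optimal coupling of $\lambda$ and $\lambda'$. Then
\[
\KL(\lambda'|\sigma)\ge\KL(\lambda|\sigma)+\E[\nabla\log f(V)\cdot(V'-V)]+\tfrac\alpha2\E|V'-V|^2.
\]
See~\cite{OV,Cordero} and, for this generality, Section~10.1.1 and Theorem~10.4.9 in~\cite{AGS}.
\end{itemize}

\section{Scaled projections}\label{sec:scaled}

For a jump process $J$ with counting processes $N_{jk}$ and a path-dependent weight $H$, the scaled hazards of~\cite{BF} are the ratios
\[
\frac{\E[H(t)N_{jk}(\dd t)]}{\E[H(t-)\mathbf 1_{\{J_{t-}=j\}}]}.
\]
The drift in~\eqref{eq:sde} is a ratio of the same kind. Let $\WW$ be the law of Brownian motion started from $\mu$, let $(\cF_t)$ be the canonical filtration, and let $\pi_x$ be the conditional law of $Y$ given $X=x$. For $t<1$, the density of $\PP^\pi$ with respect to $\WW$ on $\cF_t$ is the strictly positive martingale
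\[
H(t)=\int\frac{\gamma_{1-t}(y-X_t)}{\gamma_1(y-X)}\,\pi_X(\dd y).
\]
It satisfies $\dd H(t)=H(t)\beta_t\cdot\dd X_t$, where $\beta_t=\E^\pi[(Y-X_t)/(1-t)\,|\,\cF_t]$, and
\begin{equation}\label{eq:beta}
\|\beta_t\|_{L^2(\PP^\pi)}\le\|Y-X\|_{L^2(\pi)}+\sqrt{d/(1-t)}.
\end{equation}
Define the scaled occupation measure and the scaled flow by
\[
p_t(\dd z)=\E^{\WW}[H(t)\mathbf 1_{\{X_t\in\dd z\}}],\qquad
j_t(\dd z)=\E^{\WW}[H(t)\beta_t\mathbf 1_{\{X_t\in\dd z\}}].
\]
Then $b_t=\dd j_t/\dd p_t$.

For $s\in(0,1)$, put $\delta=s/(1-s)$. Under $\PP^\pi$,
\begin{equation}\label{eq:Z}
Z:=\frac{X_s}{1-s}=X+\delta Y+\sqrt\delta\,N
\end{equation}
with $N$ standard normal and independent of $(X,Y)$. The failure of the Markov property at time $s$ is measured by the conditional mutual information
\[
\cI_\delta(\pi)=I(X;Y\,|\,Z)
=\E^\pi\,\KL\big(\PP^\pi_{XY|Z}\,\big|\,\PP^\pi_{X|Z}\otimes\PP^\pi_{Y|Z}\big).
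\]
Expanding the square in the Gaussian density shows that
\begin{equation}\label{eq:factor}
\varrho(x,y)\gamma_\delta(z-x-\delta y)\ \text{ is a function of $(x,z)$ times a function of $(y,z)$.}
\end{equation}
Hence $X$ and $Y$ are conditionally independent given $Z$ under $\PP^*:=\PP^{\pi^*}$.

\begin{proposition}\label{prop:step}
There is a unique law $\MM^\pi$ that solves~\eqref{eq:sde} and has the one-dimensional marginals of $\PP^\pi$. It is Markov, and for every $\delta>0$,
\[
\cE(\pi^+)+\cI_\delta(\pi)\le\cE(\pi).
\]
\end{proposition}

\begin{proof}
For $f\in C_c^\infty(\R^d)$, integration by parts under $\WW$ gives
\[
\dd\big(H(t)f(X_t)\big)=H(t)\big(\tfrac12\Delta f+\beta_t\cdot\nabla f\big)(X_t)\,\dd t
+H(t)\big(\nabla f+f\beta_t\big)(X_t)\cdot\dd X_t.
\]
On compact subintervals of $[0,1)$, the stochastic integral is of class (D), by~\eqref{eq:beta} and because $H$ is a martingale. Taking expectations yields the forward equation
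\[
\partial_tp_t=\tfrac12\Delta p_t-\nabla\cdot(b_tp_t).
\]
Here $p_t$ is the law of $X_t$ under $\PP^\pi$, so it is weakly continuous on $[0,1]$, and $\int_0^1\int|b_t|\,\dd p_t\,\dd t<\infty$. Under these conditions the superposition principle~\cite[Theorem~2.5]{Trevisan} provides a solution $\MM^\pi$ of~\eqref{eq:sde} with marginals $p_t$.

For $t<1$, the integral $\int_0^t|b_u(X_u)|^2\dd u$ has finite mean under $\MM^\pi$ and $\PP^\pi$. It is thus also finite $\WW$-almost surely. By~\cite[Theorem~7.7]{LS}, the density of $\MM^\pi$ with respect to $\WW$ on $\cF_t$ is the Girsanov exponential of $b$. This gives uniqueness. Since that exponential is a multiplicative functional, it also gives the Markov property.

By~\eqref{eq:potentials}, the drift of $\PP^*$ has the form $b^*_t(X_t)$. Since $b_t(X_t)=\E^\pi[\beta_t|X_t]$,
\[
\E^\pi|\beta_t-b^*_t(X_t)|^2=\E^\pi|\beta_t-b_t(X_t)|^2+\int|b_t-b_t^*|^2\,\dd p_t.
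\]
Integrate in time, apply Girsanov's formula for the relative entropy on $\cF_t$, and let $t\uparrow1$. This gives
\begin{equation}\label{eq:pyth}
\cE(\pi)=\KL(\PP^\pi\,|\,\MM^\pi)+\KL(\MM^\pi\,|\,\PP^*).
\end{equation}
The last term is at least $\cE(\pi^+)$. The first term on the right dominates the relative entropy between the two laws of $(X,Y,Z)$. This is at least $\cI_\delta(\pi)$, because $X$ and $Y$ are conditionally independent given $Z$ under $\MM^\pi$.
\end{proof}

\begin{remark}
The existence of $\MM^\pi$ is an instance of the mimicking theorem~\cite{Gyongy,BS}, and~\eqref{eq:pyth} underlies the convergence proofs in~\cite{Peluchetti,Shi}. We gave the argument because our marginals may be singular. What remains is to bound $\cE(\pi)$ by a multiple of $\cI_\delta(\pi)$.
\end{remark}

\subsubsection*{Conventions}
\begin{itemize}
\item[--] A star refers to the Schr\"odinger bridge.
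\item[--] Subscripts on $\cE$ indicate which variables are retained. Thus $\cE_{XZ}$ is the relative entropy between the laws of $(X,Z)$ under $\PP^\pi$ and $\PP^*$.
\item[--] Translating $\mu$ or $\nu$ changes neither $\cE$ nor $\cI_\delta$, so balls are centered at the origin.
\item[--] Outside Section~\ref{sec:extension}, $c$ and $C$ are positive universal constants that may change from line to line.
\end{itemize}

\section{Entropy}\label{sec:entropy}

This section gives two ways of controlling $\cE$. The first reduces it to the Hellinger distance, and the second to a projected Fisher information.

\subsection{Three-point representation}

\begin{proposition}\label{prop:three}
Let $\cE=\cE(\pi)<\infty$ and $\delta>0$. Then
\begin{equation}\label{eq:three}
\cE=\cI_\delta+\cE_{XZ}+\cE_{YZ}-\cE_Z.
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] If $\nu$ is supported in a ball of radius $R$, then $\cE_{XZ}\le4e^{9\delta R^2/2}\,\dH(\pi,\pi^*)^2$.
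\item[(ii)] If $\mu$ is supported in a ball of radius $r$, then $\cE_{YZ}\le4e^{9r^2/(2\delta)}\,\dH(\pi,\pi^*)^2$.
\item[(iii)] If $\mu$ is $\alpha$-strongly log-concave, then $\cE_{YZ}\le\cE/(1+\alpha\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\cE=\cE_{XYZ}$. The chain rule and the conditional independence under $\PP^*$ give
\[
\cE_{XYZ}=\cE_Z+\cI_\delta+(\cE_{XZ}-\cE_Z)+(\cE_{YZ}-\cE_Z),
\]
which is~\eqref{eq:three}.

Let $\lambda$ and $\sigma$ be probability measures on a ball of radius $a$. Move the origin to the mean of $\sigma$, so that $\int|u|^2\sigma(\dd u)\le a^2$ and both supports lie in $\{|u|\le2a\}$. Jensen's inequality gives $\sigma*\gamma_1\ge e^{-a^2/2}\gamma_1$. Bounding relative entropy by the $\chi^2$-divergence, we obtain
\begin{align*}
\KL(\lambda*\gamma_1\,|\,\sigma*\gamma_1)
&\le e^{a^2/2}\iint e^{u\cdot u'}(\lambda-\sigma)(\dd u)(\lambda-\sigma)(\dd u')\\
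&\le4e^{9a^2/2}\,\dH(\lambda,\sigma)^2.
\end{align*}
For (i), apply this to the two conditional laws of $\sqrt\delta\,Y$ given $X$, and use $\int\dH(\pi_x,\pi^*_x)^2\mu(\dd x)=\dH(\pi,\pi^*)^2$. For (ii), apply it to the conditional laws of $X/\sqrt\delta$ given $Y$.

In (iii), the conditional law of $X$ given $Y$ under $\pi^*$ is $\alpha$-strongly log-concave, since $\varphi$ is convex. The claim follows from~\eqref{eq:Z} and fact (b).
\end{proof}

\subsection{A projected logarithmic Sobolev inequality}

Let $\mu$ be $\alpha$-strongly log-concave. Call a probability measure $\bar\pi=\Phi^2\,\mu\otimes\nu$ with $\Phi\ge0$ \emph{admissible} if its second marginal is $\nu$ and $\Phi(\cdot,y)\in H^1_{\mathrm{loc}}$ for $\nu$-almost every $y$. Its first marginal need not be $\mu$. Put $\bar m(x)=\E_{\bar\pi}[Y\,|\,X=x]$ and
\[
\cJ(\bar\pi)=\int\big|2\nabla_x\Phi-(y-\bar m(x))\Phi\big|^2\,\dd(\mu\otimes\nu).
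\]
Note that $\cJ(\pi^*)=0$.

\begin{theorem}\label{thm:lsi}
Let $\mu$ be $\alpha$-strongly log-concave. Suppose that $\varphi$ is finite and that $l\,\Id\le\nabla^2\varphi\le L\,\Id$ with $l\ge0$ and $L>0$. Every admissible $\bar\pi$ satisfies
\begin{equation}\label{eq:lsi1}
\KL(\bar\pi\,|\,\pi^*)\le\frac{2L+\alpha}{\alpha^2}\,\cJ(\bar\pi).
\end{equation}
If in addition $\bar\pi\in\Pi(\mu,\nu)$, then
\begin{equation}\label{eq:lsi2}
\KL(\bar\pi\,|\,\pi^*)\le\frac{L+\alpha}{2\alpha(l+\alpha)}\,\cJ(\bar\pi).
\end{equation}
\end{theorem}

\begin{proof}
Assume $\cJ=\cJ(\bar\pi)<\infty$. Let $(X,Y)\sim\bar\pi$ and
\[
\zeta=\nabla_x\log\Phi^2(X,Y)-Y+\bar m(X),
\]
so that $\E|\zeta|^2=\cJ$. Then $\nabla_x\log\Phi^2(X,Y)$ is square integrable. By fact (a), both $\KL(\bar\pi|\mu\otimes\nu)$ and $\E|X|^2$ are finite. Since $\varphi$ grows at most quadratically, all expectations below are finite.

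Conditionally on $Y=y$, let $(X,X')$ be the optimal coupling of $\bar\pi(\dd x|y)$ and $\pi^*(\dd x|y)$, chosen measurably in $y$. Put $D=X'-X$. Apply fact (c) with $\sigma=\mu$ and integrate over $y$:
\[
\KL(\pi^*|\mu\otimes\nu)\ge\KL(\bar\pi|\mu\otimes\nu)
+\E\big[(\zeta+Y-\bar m(X))\cdot D\big]+\tfrac\alpha2\E|D|^2.
\]
By~\eqref{eq:potentials},
\begin{align*}
\KL(\pi^*|\mu\otimes\nu)&=\E[X'\cdot Y-\varphi(X')-\psi(Y)],\\
\KL(\bar\pi|\mu\otimes\nu)&=\KL(\bar\pi|\pi^*)+\E[X\cdot Y-\varphi(X)-\psi(Y)].
\end{align*}
The terms containing $Y$ cancel, and we are left with
\begin{equation}\label{eq:basic}
\KL(\bar\pi|\pi^*)+\E\big[\varphi(X+D)-\varphi(X)-\bar m(X)\cdot D\big]
+\tfrac\alpha2\E|D|^2\le-\E[\zeta\cdot D].
\end{equation}

The second term may be negative, but we show that it cannot absorb all of the entropy. Let $k(x)=\KL(\bar\pi_x|\pi^*_x)$, so that $\E k(X)\le\KL(\bar\pi|\pi^*)$. The cumulant generating function of $\pi^*_x$ is $a\mapsto\varphi(x+a)-\varphi(x)$. The Donsker--Varadhan inequality therefore gives, for $a\in\R^d$ and $\tau>0$,
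\[
(1+\tau)\,\bar m(x)\cdot a\le k(x)+\varphi(x+(1+\tau)a)-\varphi(x).
\]
The function $t\mapsto\varphi(x+ta)-\varphi(x)-L|a|^2t^2/2$ is concave and vanishes at zero, so its quotient by $t$ decreases. Comparing $t=1+\tau$ with $t=1$ yields
\begin{equation}\label{eq:tilt}
\varphi(x+a)-\varphi(x)-\bar m(x)\cdot a\ge-\frac{k(x)}{1+\tau}-\frac{L\tau}2|a|^2.
\end{equation}
Insert~\eqref{eq:tilt} in~\eqref{eq:basic} with $a=D$ and $\tau=\alpha/(2L)$. Then
\[
\frac{\alpha}{2L+\alpha}\KL(\bar\pi|\pi^*)\le-\E[\zeta\cdot D]-\frac\alpha4\E|D|^2\le\frac{\cJ}{\alpha},
\]
which is~\eqref{eq:lsi1}.

Now let $\bar\pi\in\Pi(\mu,\nu)$. Then $\int\Phi^2\dd\nu=1$, so $\E[\zeta|X]=0$. Put $\bar D=\E[D|X]$ and $v=\E|D-\bar D|^2$. We have $-\E[\zeta\cdot D]\le\sqrt{\cJ v}$ and $\E\varphi(X+D)\ge\E\varphi(X+\bar D)+lv/2$. Using~\eqref{eq:tilt} with $a=\bar D$ and $\tau=\alpha/L$, we get from~\eqref{eq:basic} that
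\[
\frac{\alpha}{L+\alpha}\KL(\bar\pi|\pi^*)\le\sqrt{\cJ v}-\frac{l+\alpha}2v\le\frac{\cJ}{2(l+\alpha)}.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:L}
The matrix $\nabla^2\varphi(x)$ is the covariance of $\pi^*_x$. One may thus take $L=R^2$ if $\nu$ is supported in a ball of radius $R$. If $\nu$ is $\alpha'$-strongly log-concave, fact (a) and the convexity of $\psi$ allow $L=1/\alpha'$.
\end{remark}

\begin{remark}
For a coupling with $h=\dd\bar\pi/\dd\pi^*$, the variable $\zeta$ is $\nabla_x\log h$ minus its conditional mean given $X$. Let both marginals be strongly log-concave, take $l=0$, and undo the normalization. Then~\eqref{eq:lsi2} states that, for every $T>0$,
\[
\KL(\bar\pi|\pi^*)\le\frac1{2\alpha}\Big(1+\frac1{\alpha\alpha'T^2}\Big)
\E_{\bar\pi}\big|\nabla_x\log h-\E_{\bar\pi}[\nabla_x\log h\,|\,X]\big|^2.
\]
The expectation on the right is one of the two non-negative terms of the projected Fisher information in~\cite{CLP}. For quadratic cost and these marginals, their inequality thus holds at every level of regularization.
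\end{remark}

\begin{remark}
The constant in~\eqref{eq:lsi2} is attained. For centered isotropic Gaussian marginals, $\pi^*_x$ is normal with mean $Lx$ and covariance $L\,\Id$, and $l=L$. Let $\bar\pi$ arise from $\pi^*$ by applying an orthogonal matrix $O$ to $Y$. In terms of the Frobenius norm, $\KL(\bar\pi|\pi^*)=L\|O-\Id\|^2/(2\alpha)$ and $\cJ(\bar\pi)=L\|O-\Id\|^2$.
\end{remark}

\section{Exponential convergence}\label{sec:main}

The two theorems of this section hold in every dimension, for every $T>0$, and for every $\pi_0\in\Pi(\mu,\nu)$ with $\cE(\pi_0)<\infty$.

\subsection{Two bounded marginals}

\begin{theorem}\label{thm:bounded}
Let $\mu$ and $\nu$ be supported in balls of radii $r>0$ and $R>0$. Then
\[
\cE(\pi_n)\le\Big(1-\tfrac1{1025}\,e^{-57rR/T}\Big)^n\cE(\pi_0).
\]
\end{theorem}
\begin{proof}
Deferred to Subsection~\ref{sec:proofs}.
\end{proof}

\subsection{One log-concave marginal}

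Theorem~\ref{thm:lsi} cannot be applied to $\pi$ itself, since $\cJ(\pi)$ may be infinite while $\cI_\delta(\pi)$ is arbitrarily small. The following lemma supplies a nearby measure to which it does apply.

\begin{lemma}\label{lem:reg}
Let $\mu$ be strongly log-concave, let $\nu$ be supported in a ball of radius $R>0$, and put $\delta=1/(16R^2)$. For every $\pi\in\Pi(\mu,\nu)$ with $\cE(\pi)<\infty$ there is an admissible $\bar\pi$ such that
\[
\dH(\pi,\bar\pi)^2\le C\,\cI_\delta(\pi),\qquad\cJ(\bar\pi)\le CR^2\,\cI_\delta(\pi).
\]
\end{lemma}
\begin{proof}
Deferred to Subsection~\ref{sec:proofs}.
\end{proof}

\begin{theorem}\label{thm:logconcave}
Let one marginal be $\alpha$-strongly log-concave, and let the other be supported in a ball of radius $R>0$. With a universal constant $c\in(0,1)$,
\[
\cE(\pi_n)\le\Big(1-\frac{c}{(1+\Theta)^3}\Big)^n\cE(\pi_0),\qquad\Theta=\frac{R^2}{\alpha T^2}.
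\]
\end{theorem}
\begin{proof}
Deferred to Subsection~\ref{sec:proofs}.
\end{proof}

\subsection{Discussion}\label{sec:discussion}

In Theorem~\ref{thm:logconcave}, the error of the independent coupling is dimension-free as well. Say that $\mu$ is the log-concave marginal, and put $I^*=\KL(\pi^*|\mu\otimes\nu)$. By fact (a),
\[
\cE(\mu\otimes\nu)=\E^*[(X-\E X)\cdot Y]-I^*\le R\sqrt{2I^*/\alpha}-I^*\le\Theta/2.
\]
An error of $\eta$ is thus reached within $C(1+\Theta)^3\log(2+\Theta/\eta)$ steps. By~\eqref{eq:pyth}, all bounds on $\cE(\pi_n)$ also hold for $\KL(\MM^{\pi_n}|\PP^*)$.

For long horizons, Proposition~\ref{prop:three} alone gives a contraction. If $\mu$ and $\nu$ are strongly log-concave with parameters $\alpha$ and $\alpha'$, apply part (iii) and its mirror image with $\delta=\sqrt{\alpha'/\alpha}$. After undoing the normalization,
\begin{equation}\label{eq:long}
\cE(\pi^+)\le\cE_{XZ}+\cE_{YZ}\le\frac2{1+T\sqrt{\alpha\alpha'}}\,\cE(\pi).
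\end{equation}
This is a bound of the type proved in~\cite{GCD}, and it says nothing once $T\sqrt{\alpha\alpha'}\le1$. At short horizons we rely instead on the cancellation in~\eqref{eq:basic} and~\eqref{eq:tilt}. Transport proofs of logarithmic Sobolev inequalities are due to~\cite{OV,Cordero}, and Hessian bounds on Schr\"odinger potentials are used to analyze Sinkhorn's algorithm in~\cite{CCGT}.

Our results concern the exact algorithm with a Brownian reference. They do not cover the general reference processes of~\cite{GCD} or the general costs of~\cite{CLP}, and strong log-concavity cannot simply be replaced by its weak version in our proofs. We do not claim that the exponent three is optimal.

\subsection{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Put $\delta=r/R$ and $\kappa=e^{-8rR}$. Fix $\pi$ with $\cE(\pi)<\infty$, and write $\cI=\cI_\delta(\pi)$ and $g=\sqrt{\dd\pi/\dd\pi^*}$. We first show that
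\[
\Gamma(x,y,x',y')=g(x,y)g(x',y')-g(x,y')g(x',y)
\]
is small, and then that $g$ is close to one.

Draw $Z$ from its law under $\PP^\pi$, whose density we call $\rho$. Given $Z$, draw $(X,Y)$ and $(X',Y')$ independently from $\PP^\pi_{XY|Z}$. The resulting law has relative entropy $2\cI$ with respect to the law under which all four variables are conditionally independent given $Z$, with the same conditional marginals. The latter is invariant under exchanging $Y$ and $Y'$. By the triangle inequality, the squared Hellinger distance between the former and its image under this exchange is at most $8\cI$. In view of~\eqref{eq:factor}, this reads
\[
\iint\Gamma^2\int\frac{\gamma_\delta(z-x-\delta y)\gamma_\delta(z-x'-\delta y')}{\rho(z)}\,\dd z\ \dd\pi^*\dd\pi^*\le8\cI.
\]
By the Cauchy--Schwarz inequality, the inner integral is at least
\[
\Big(\int\sqrt{\gamma_\delta(z-x-\delta y)\gamma_\delta(z-x'-\delta y')}\,\dd z\Big)^2
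=e^{-|x-x'+\delta(y-y')|^2/(4\delta)}\ge\kappa^{1/2}.
\]
Hence $\iint\Gamma^2\,\dd\pi^*\dd\pi^*\le8\kappa^{-1/2}\cI$.

Next, note that
\[
\varrho(x,y)\varrho(x',y')=e^{(x-x')\cdot(y-y')}\varrho(x,y')\varrho(x',y),
\]
where the exponential lies in $[\kappa^{1/2},\kappa^{-1/2}]$ on the supports. Integrating over $(x',y')$ shows that $\varrho$ lies in the same interval. The probability measures
\[
K_{xy}(\dd x',\dd y')=\varrho(x,y')\varrho(x',y)\,\mu(\dd x')\nu(\dd y')
\]
therefore satisfy $\kappa\pi^*\le K_{xy}\le\kappa^{-1}\pi^*$. In particular,
\[
G(x,y):=\|g\|_{L^2(K_{xy})}\in[\kappa^{1/2},\kappa^{-1/2}].
\]
Because $\pi$ is a coupling, $(x',y')\mapsto g(x,y')g(x',y)$ has norm one in $L^2(K_{xy})$ for almost every $(x,y)$. Thus $|gG-1|(x,y)\le\|\Gamma(x,y,\cdot,\cdot)\|_{L^2(K_{xy})}$. With $\eta=\|gG-1\|_{L^2(\pi^*)}$, we obtain
\begin{equation}\label{eq:eta}
\eta^2\le8\kappa^{-3/2}\cI,\qquad\|g-1/G\|_{L^2(\pi^*)}\le\kappa^{-1/2}\eta.
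\end{equation}

The measure $\tilde K_{xy}=K_{xy}-\kappa\pi^*$ is non-negative with mass $1-\kappa$, and $G^2=\kappa+\int g^2\dd\tilde K_{xy}$. The triangle inequality and~\eqref{eq:eta} give
\[
\Big|G(x,y)-\Big(\kappa+\int G^{-2}\,\dd\tilde K_{xy}\Big)^{1/2}\Big|\le\eta/\kappa.
\]
Let $G_-=1\wedge\inf G$ and $G_+=1\vee\sup G$, with the extrema taken over the supports. The last display and the concavity of the square root yield
\[
G_+\le\frac1{G_-}+\frac\eta\kappa,\qquad G_-\ge\kappa+\frac{1-\kappa}{G_+}-\frac\eta\kappa.
\]
The first inequality implies $1/G_+\ge G_--\eta/\kappa$. Inserting this in the second gives $1-G_-\le2\eta/\kappa^2$, and then $1-1/G_+\le3\eta/\kappa^2$. It follows that $|1/G-1|\le3\kappa^{-5/2}\eta$. Together with~\eqref{eq:eta},
\[
\dH(\pi,\pi^*)^2=\|g-1\|^2_{L^2(\pi^*)}\le16\kappa^{-5}\eta^2\le128\,e^{52rR}\,\cI.
\]
Proposition~\ref{prop:three}(i)--(ii) now gives
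\[
\cE(\pi)\le\cI+8e^{9rR/2}\dH(\pi,\pi^*)^2\le1025\,e^{57rR}\,\cI,
\]
and the theorem follows from Proposition~\ref{prop:step}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
Write $\cI=\cI_\delta(\pi)$ and $\pi=\Psi^2\mu\otimes\nu$ with $\Psi\ge0$. For $\mu$-almost every $x$, $\Psi_x=\Psi(x,\cdot)$ is a unit vector in $L^2(\nu)$. We show that it is close to the ground state of an operator that depends smoothly on $x$.

\emph{Step 1: The operators.} For $x\in\R^d$, define the scaling $S_x:L^2(\nu)\to L^2(\dd z\otimes\nu)$ by
\[
(S_xu)(z,y)=u(y)\sqrt{\gamma_\delta(z-x-\delta y)}.
\]
It is an isometry, and $x\mapsto S_x$ is smooth in operator norm. Let $q_z\ge0$ be the square root of the $\nu$-density of $\PP^\pi_{Y|Z=z}$, a unit vector in $L^2(\nu)$. Then
\[
(Qf)(z,y)=\langle f(z,\cdot),q_z\rangle_{L^2(\nu)}\,q_z(y)
\]
is an orthogonal projection on $L^2(\dd z\otimes\nu)$. It commutes with multiplication by functions of $z$. Put
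\[
A_x=S_x^*(\Id-Q)S_x,\qquad\iota(x)=\langle A_x\Psi_x,\Psi_x\rangle,\qquad\lambda(x)=\inf\operatorname{spec}A_x,
\]
where the star here denotes the adjoint. Thus $0\le\lambda\le\iota$.

With respect to $\mu\otimes\dd z\otimes\nu$, the law of $(X,Z,Y)$ has density $(S_x\Psi_x)^2$. The law $\PP^\pi_{XZ}\otimes\PP^\pi_{Y|Z}$ has a density of the form $(a_x(z)q_z(y))^2$, and $a_xq$ lies in the range of $Q$. The relative entropy between these laws is $\cI$. Since $\dH^2\le\KL$,
\begin{equation}\label{eq:iota}
\int\iota\,\dd\mu=\int\|(\Id-Q)S_x\Psi_x\|^2\,\mu(\dd x)\le\cI.
\end{equation}

\emph{Step 2: A spectral gap.} Let $(S^0_xu)(z,y)=u(y)\sqrt{\gamma_\delta(z-x)}$. Then
\[
\|S_x-S^0_x\|^2\le2\big(1-e^{-\delta R^2/8}\big)\le\delta R^2/4=1/64.
\]
The squared Hilbert--Schmidt norm of $QS_x^0$ is $\int\gamma_\delta(z-x)\|q_z\|^2\dd z=1$, so its second singular value is at most $2^{-1/2}$. Hence, on a subspace of codimension one,
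\[
\langle A_xu,u\rangle=\|u\|^2-\|QS_xu\|^2\ge\Big(1-\big(2^{-1/2}+\tfrac18\big)^2\Big)\|u\|^2\ge\tfrac14\|u\|^2.
\]
The spectrum of $A_x$ below $1/4$ therefore consists of at most one simple eigenvalue.

On the open set $\Omega=\{\lambda<1/8\}$, this eigenvalue is $\lambda(x)$, and both it and its spectral projection $P_x$ are smooth in $x$. Since $\|QS_x|u|\|\ge\|QS_xu\|$, the unit eigenvector $u_x$ can be chosen non-negative. Then $u_x=P_x1/\|P_x1\|$ is smooth too. Moreover, $\iota(x)\ge\frac14(1-\langle u_x,\Psi_x\rangle^2)$ and $\langle u_x,\Psi_x\rangle\ge0$, so
\begin{equation}\label{eq:close}
\|u_x-\Psi_x\|^2\le8\iota(x)\qquad\text{on }\Omega.
\end{equation}

\emph{Step 3: The derivative of the ground state.} Drop the subscript $x$, write $\partial_i=\partial/\partial x_i$, and regard $y_i$ as a multiplication operator. We have
\[
\partial_iS=\frac{z_i-x_i}{2\delta}\,S-\frac12Sy_i.
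\]
As $z_i-x_i$ commutes with $Q$, it follows that
\[
S^*(\Id-Q)\partial_iS-(\partial_iS)^*(\Id-Q)S=\tfrac12(y_iA-Ay_i).
\]
Consequently,
\begin{equation}\label{eq:commutator}
\partial_iA=B_i+\tfrac12(y_iA-Ay_i),\qquad B_i:=2(\partial_iS)^*(\Id-Q)S.
\end{equation}
For fixed $x$ and $y$, the functions $\delta^{-1/2}(z_i-x_i-\delta y_i)\sqrt{\gamma_\delta(z-x-\delta y)}$, $i=1,\dots,d$, are orthonormal in $L^2(\dd z)$. Bessel's inequality gives the dimension-free bound
\begin{equation}\label{eq:bessel}
\sum_{i=1}^d\|B_iu\|^2\le\frac1\delta\|(\Id-Q)Su\|^2=\frac\lambda\delta.
\end{equation}

Put $m(x)=\int y\,u_x^2\,\dd\nu$ on $\Omega$ and $m=0$ elsewhere, so that $|m|\le R$. The vectors $w_i=\partial_iu-\frac12(y_i-m_i)u$ are orthogonal to $u$. Differentiating $Au=\lambda u$ and using~\eqref{eq:commutator}, we find
\[
B_iu=(\partial_i\lambda)u-(A-\lambda)w_i.
\]
The two terms on the right are orthogonal, and $\|(A-\lambda)w_i\|\ge\|w_i\|/8$ by Step~2. Hence~\eqref{eq:bessel} yields
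\begin{equation}\label{eq:derivative}
64|\nabla\lambda|^2+\sum_{i=1}^d\|w_i\|^2\le\frac{64\lambda}\delta\qquad\text{on }\Omega.
\end{equation}

Define $\tilde\Psi_x=(1-8\lambda(x))u_x$ on $\Omega$ and $\tilde\Psi_x=0$ elsewhere. This map into $L^2(\nu)$ is continuous and has a bounded derivative on $\Omega$, so it is Lipschitz. In particular, $\tilde\Psi(\cdot,y)\in H^1_{\mathrm{loc}}$ for almost every $y$, and its gradient vanishes almost everywhere outside $\Omega$. From now on, $\|\cdot\|_2$ is the norm of $L^2(\mu\otimes\nu)$. By~\eqref{eq:iota}, \eqref{eq:close}, \eqref{eq:derivative}, and $(1\wedge8\lambda)^2\le8\iota$,
\begin{equation}\label{eq:tilde}
\|\tilde\Psi-\Psi\|_2^2\le32\,\cI,\qquad
\|2\nabla_x\tilde\Psi-(y-m)\tilde\Psi\|_2^2\le256\,\cI/\delta.
\end{equation}

\emph{Step 4: The second marginal.} Let $n(y)$ and $e(y)$ be the $L^2(\mu)$-norms of $\tilde\Psi(\cdot,y)$ and of $\tilde\Psi(\cdot,y)-\Psi(\cdot,y)$. Then $|n-1|\le e$. Set
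\[
\Phi(x,y)=\begin{cases}\tilde\Psi(x,y)/n(y)&\text{if }e(y)\le1/2,\\ 1&\text{otherwise.}\end{cases}
\]
The measure $\bar\pi=\Phi^2\mu\otimes\nu$ is admissible. In both cases $\|\Phi(\cdot,y)-\Psi(\cdot,y)\|_{L^2(\mu)}\le4e(y)$. In the first case $n(y)\ge1/2$, while in the second $|2\nabla_x\Phi-(y-m)\Phi|\le2R\le4Re(y)$. Thus~\eqref{eq:tilde} gives
\begin{equation}\label{eq:bar}
\|\Phi-\Psi\|_2^2\le C\cI,\qquad\|2\nabla_x\Phi-(y-m)\Phi\|_2^2\le CR^2\cI.
\end{equation}

It remains to replace $m$ by $\bar m$. Fix $x$, and let $f$ be the orthogonal projection of $\Phi_x$ onto the span of $\tilde\Psi_x$ in $L^2(\nu)$. Then $\int(y-m(x))f^2\dd\nu=0$, $\|f\|\le\|\Phi_x\|$, and $\|\Phi_x-f\|\le\|\Phi_x-\tilde\Psi_x\|$. Therefore
\[
|\bar m(x)-m(x)|\,\|\Phi_x\|^2=\Big|\int(y-m(x))(\Phi_x^2-f^2)\,\dd\nu\Big|
\le4R\,\|\Phi_x\|\,\|\Phi_x-\tilde\Psi_x\|.
\]
This gives $\|(\bar m-m)\Phi\|_2^2\le16R^2\|\Phi-\tilde\Psi\|_2^2\le CR^2\cI$. Together with~\eqref{eq:bar}, it proves the lemma.
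\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logconcave}]
Exchanging $X$ and $Y$ preserves $\cE$ and turns $\cI_\delta$ into $\cI_{1/\delta}$. Since Proposition~\ref{prop:step} holds for every $\delta$, we may assume that $\mu$ is the log-concave marginal. Fix $\pi$ with $\cE(\pi)<\infty$, take $\delta$ and $\bar\pi$ from Lemma~\ref{lem:reg}, and write $\cI=\cI_\delta(\pi)$. By~\eqref{eq:lsi1} and Remark~\ref{rmk:L},
\begin{align*}
\dH(\pi,\pi^*)^2&\le2\dH(\pi,\bar\pi)^2+2\KL(\bar\pi|\pi^*)\\
&\le C\Big(1+\frac{(2R^2+\alpha)R^2}{\alpha^2}\Big)\cI\le C(1+\Theta)^2\,\cI.
\end{align*}
Proposition~\ref{prop:three}(i) and (iii) give
\[
\cE(\pi)\le\cI+6\,\dH(\pi,\pi^*)^2+\frac{\cE(\pi)}{1+\alpha\delta}.
\]
As $(1+\alpha\delta)/(\alpha\delta)=1+16\Theta$, we conclude that
\begin{equation}\label{eq:main}
\cE(\pi)\le C(1+R^2/\alpha)^3\,\cI_\delta(\pi),\qquad\delta=1/(16R^2).
\end{equation}
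Now apply Proposition~\ref{prop:step}.
\end{proof}

\section{A comparative example}\label{sec:example}

Let $\nu$ be uniform on the vertices $v_1,v_2,v_3$ of an equilateral triangle inscribed in the unit circle. If $\mu$ is standard normal, Theorem~\ref{thm:logconcave} shows that polynomially many steps in $1/T$ suffice. If instead $\mu=\nu$, exponentially many may be needed, since a fitting step hardly affects mass that circulates around the triangle.

\begin{proposition}\label{prop:lower}
Let $\mu=\nu$ be as above, let $T\le1$, and let $\pi_0$ be uniform on $(v_1,v_2)$, $(v_2,v_3)$, and $(v_3,v_1)$. Then $\cE(\pi_0)\le\log3+4/T$, while $\cE(\pi_n)\ge2/9$ for all $n\le c\,e^{c/T}$.
\end{proposition}

\begin{proof}
The first claim follows from $\varrho\ge e^{-4/T}$, which was shown in the proof of Theorem~\ref{thm:bounded}. For the second, rescale time to $[0,1]$ without rescaling space, so that the noise becomes $\sqrt T\,\dd B_t$. Fix any coupling $\pi$.

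Let $\Sigma$ be the union of the graphs of the nine paths $\ell_{ij}(t)=(1-t)v_i+tv_j$. By affine independence, two of these paths meet only at $t=0$ if they share their start, at $t=1$ if they share their end, and at $t=1/2$ if one reverses the other. The connected components of $\Sigma$ over $[0,\frac13]$, $[\frac13,\frac23]$, and $[\frac23,1]$ are thus indexed by $i$, by $\{i,j\}$, and by $j$, respectively.

For a small universal $\varepsilon>0$, choose on each of the three intervals a smooth function $f(t,z)$ with bounded derivatives that is constant on the $\varepsilon$-neighborhood of each component, with distinct integer values. Let $O_t$ be the event that $|X_t-\ell_{ij}(t)|\ge\varepsilon$ for all $i,j$. Since $\MM^\pi$ and $\PP^\pi$ have the same marginals,
\[
\MM^\pi(O_t)\le e^{-2\varepsilon^2/T},\qquad\|b_t(X_t)\|_{L^2(\MM^\pi)}\le2+\sqrt{2/(1-t)}.
\]
By It\^o's formula, the expected absolute increment of $f(t,X_t)$ across the interval is at most
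\[
C\int_0^1\big(1+\|b_t(X_t)\|_{L^2(\MM^\pi)}\big)\MM^\pi(O_t)^{1/2}\,\dd t
+C\Big(\int_0^1\MM^\pi(O_t)\,\dd t\Big)^{1/2}\le Ce^{-c/T}.
\]

For $t\in\{\frac13,\frac23\}$, the nine points $\ell_{ij}(t)$ are distinct. Give the path the label $(i,j)$ at time $t$ if $|X_t-\ell_{ij}(t)|<\varepsilon$. Under $\MM^\pi$, each label has law $\pi$ up to an error of $Ce^{-c/T}$ in total variation. Outside an event of probability $Ce^{-c/T}$, both labels exist and the following holds. If the first label is $(i,j)$, then $X=v_i$, and either the second label is $(i,j)$ and $Y=v_j$, or it is $(j,i)$ and $Y=v_i$.

Let $a(\pi)$ be the mass of the three pairs in the support of $\pi_0$, and let $a'(\pi)$ be the mass of their reversals. With $\eta=Ce^{-c/T}$, the preceding paragraph gives
\[
a'(\pi^+)\le a'(\pi)+\eta,\qquad a(\pi^+)\ge a(\pi)-a'(\pi)-\eta.
\]
Hence $a'(\pi_n)\le n\eta$ and $a(\pi_n)\ge1-n^2\eta$. By symmetry, $a(\pi^*)=a'(\pi^*)\le1/2$. If $n^2\eta\le1/6$, Pinsker's inequality yields $\cE(\pi_n)\ge2(5/6-1/2)^2=2/9$.
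\end{proof}

Up to the values of the two numerical constants, the contraction factor in Theorem~\ref{thm:bounded} is therefore the correct worst-case one as $T\to0$.

\section{Extension}\label{sec:extension}

Because the constant in~\eqref{eq:main} is polynomial in $R$, the bounded support can be traded for a tail condition. In particular, we obtain a rate at every horizon for two strongly log-concave marginals.

\begin{theorem}\label{thm:tails}
Let $T>0$, let $\mu$ be strongly log-concave, and suppose that $\int e^{a|y|^p}\nu(\dd y)<\infty$ for some $a,p>0$. There are $c,C>0$, depending only on $\mu$, $\nu$, $p$, and $T$, such that
\[
\cE(\pi_n)\le C\big(1+\cE(\pi_0)\big)\exp\big(-c\,n^{p/(p+6)}\big).
\]
\end{theorem}

\begin{proof}
Let $R\ge1$. Choose a radial homeomorphism $\theta$ of $\R^d$ onto the open ball of radius $2R$ that fixes the ball of radius $R$ and satisfies $|\theta(y)|\le|y|$. Then
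\[
\tau:=\|Y-\theta(Y)\|_{L^2(\nu)}\le Ce^{-cR^p}.
\]
Let $\nu^R$ and $\pi^R$ be the laws of $\theta(Y)$ and $(X,\theta(Y))$. The map $\pi\mapsto\pi^R$ is a bijection from $\Pi(\mu,\nu)$ onto $\Pi(\mu,\nu^R)$. It preserves mutual information and changes $F$ by at most $\|X\|_{L^2(\mu)}\tau$. Writing $\cE^R$ for the error in the problem with marginals $\mu$ and $\nu^R$, we get
\begin{equation}\label{eq:trunc1}
|\cE(\pi)-\cE^R(\pi^R)|\le2\|X\|_{L^2(\mu)}\tau.
\end{equation}

Let $\mathsf h$ denote differential entropy. If $(V_0,V_1)$ is square integrable and independent of $N$, then
\begin{equation}\label{eq:lip}
\big|\mathsf h(V_1+\sqrt\delta N)-\mathsf h(V_0+\sqrt\delta N)\big|\le\sqrt{d/\delta}\,\|V_1-V_0\|_{L^2}.
\end{equation}
Indeed, put $Z_t=(1-t)V_0+tV_1+\sqrt\delta N$. For bounded $V_0$ and $V_1$,
\[
\frac{\dd}{\dd t}\mathsf h(Z_t)=\delta^{-1/2}\,\E\big[\E[N|Z_t]\cdot(V_1-V_0)\big],
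\]
and the Cauchy--Schwarz inequality applies. The general case follows because $V\mapsto\mathsf h(V+\sqrt\delta N)$ is continuous on $L^2$, see~\cite{PW}.

For $\cE(\pi)<\infty$, the chain rule for mutual information gives
\[
\cI_\delta(\pi)=I(X;Y)+\mathsf h(Z|X)-\mathsf h(\sqrt\delta N)-\mathsf h(Z)+\mathsf h(X+\sqrt\delta N\,|\,Y).
\]
Replacing $Y$ by $\theta(Y)$ affects only $\mathsf h(Z|X)$ and $\mathsf h(Z)$. By~\eqref{eq:lip},
\begin{equation}\label{eq:trunc2}
|\cI_\delta(\pi)-\cI_\delta(\pi^R)|\le2\sqrt{d\delta}\,\tau.
\end{equation}

Apply~\eqref{eq:main} to $\pi^R$, with radius $2R$ and $\delta=1/(64R^2)$. By~\eqref{eq:trunc1} and~\eqref{eq:trunc2}, there are numbers $1\le K_R\le CR^6$ and $0\le e_R\le Ce^{-cR^p}$, independent of $\pi$, such that
\[
\cE(\pi)\le K_R\,\cI_\delta(\pi)+e_R.
\]
Proposition~\ref{prop:step} then gives $\cE(\pi^+)-e_R\le(1-1/K_R)(\cE(\pi)-e_R)$, so that
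\[
\cE(\pi_n)\le e_R+e^{-n/K_R}\,\cE(\pi_0).
\]
For $n\ge1$, take $R=n^{1/(p+6)}$.
\end{proof}

For sub-Gaussian $\nu$, the rate is $\exp(-cn^{1/4})$. We do not know whether convergence is exponential when both marginals are unbounded and strongly log-concave and the horizon is too short for~\eqref{eq:long}.

\end{document}
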